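# Superfluidity fraction of interacting bosons in a ring with a high rotating barrier: exact ratio to Leggett's bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the zero-temperature superfluidity fraction of $N$ interacting bosons in a ring when a rotating barrier becomes high. The result is exact for every particle number, every contact repulsion up to the impenetrable limit, and an arbitrary barrier profile. It also holds for channels of any dimension with bounded interactions. The ratio of the superfluidity fraction to Leggett's density bound tends to $\vartheta\cot\vartheta$, where $\cos\vartheta$ is the first-order coherence across the barrier. In the ring this ratio is below one whenever the particles interact. It is $1-1.83\,(1-n_0)$ at weak coupling, with $n_0$ the condensation fraction, and it falls as $3\pi/(4N)$ for impenetrable bosons.

## I. Introduction

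Superfluidity measures the response of a fluid to a moving obstacle, while condensation measures the occupation of one orbital [1]. A ring of cold atoms with a weak link [2] gives access to both. Andriati and Gammal [3] studied this system numerically for up to eleven bosons. They found that the superfluidity fraction $f_s$ drops to zero as the barrier rises, while the condensation fraction $n_0$ hardly changes, and concluded that the two are independent. They linked the drop to the correlation function $g^{(1)}$ across the barrier, but gave no formula relating the two.

The standard estimate of $f_s$ is Leggett's upper bound $f_L$, which needs only the density [4]. It is attained in Gross–Pitaevskii theory for a one-dimensional modulation, where it gives the Josephson coupling [5] and has been tested experimentally [6]. Its accuracy beyond mean field is less well understood [7]. Sum rules give the deviation for weak potentials [8], and on a lattice there are bounds in terms of bond kinetic energies [9]. Recent Monte Carlo work found $f_L$ accurate at strong coupling when the suppression comes from density modulation, although it misses the scaling with lattice depth [10].

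For high barriers, tunneling theory gives a current proportional to the pressure of a weakly interacting gas [11], and more generally to the condensate density [12]. Luttinger-liquid theory gives a sinusoidal current whose amplitude depends on a short-distance cutoff [13].

Here we treat the high-barrier limit of the full many-body problem, with no approximation on the interaction. We obtain the asymptotic values of $f_s$ and $f_L$, and prove that

$$
\frac{f_s}{f_L}\longrightarrow\vartheta\cot\vartheta,\qquad \cos\vartheta=g^{(1)}\ \text{across the barrier}. \tag{1}
$$

To our knowledge this relation is new. The mean-field result of Ref. [5] is the case $\vartheta=0$.

## II. Model and methods

We set $\hbar=2m=1$. In the frame of the barrier the Hamiltonian is

$$
H_\lambda(\Phi)=\sum_{j=1}^N\Big[\big(-i\partial_{x_j}-\Phi/L\big)^2+\lambda U(x_j)\Big]+\mathcal V . \tag{2}
$$

It acts on symmetric functions of period $L$ in each $x_j$, and is defined by its quadratic form. We treat two cases together.

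* **Ring.** $\mathcal V=2c\sum_{i<j}\delta(x_i-x_j)$, with $0\le c\le\infty$.
* **Channel.** Each particle also has transverse coordinates, in a flat torus or a rectangular box with hard walls. Then $\mathcal V$ is the transverse kinetic energy plus any bounded real symmetric function of all coordinates. Adding a constant, we take it nonnegative.

The profile $U$ is any nonzero finite positive measure with support $[-w,w]$, where $0\le w<L/2$. The delta barrier has $w=0$. The model of Ref. [3] is the ring with $L=2$, $2c=\gamma$, $\Phi=2\pi\Omega$, $w=0.1$ and $U=\cos^2(\pi x/2w)$.

To a wave function we associate the vector $\phi(x)=\sqrt N\,\Psi(x,\cdot)$. It lies in the space $\mathcal H$ of square-integrable functions of all the remaining coordinates $Y$. For the ground state at $\Phi=0$,

$$
n^{(1)}(x,x')=\langle\phi(x'),\phi(x)\rangle,\qquad n(x)=\|\phi(x)\|^2,\qquad g^{(1)}(x,x')=\frac{n^{(1)}(x,x')}{\sqrt{n(x)n(x')}} .
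$$

In a channel these are integrated over the cross section. The condensation fraction $n_0$ is the largest natural occupation divided by $N$. With $E_\lambda(\Phi)$ the ground-state energy,

$$
f_s=\frac{L^2}{2N}E_\lambda''(0),\qquad f_L=\frac{L^2}{N}\Big[\int_0^L\frac{dx}{n(x)}\Big]^{-1}. \tag{3}
$$

The first quantity is called $\langle\rho_s\rangle_0$ in Ref. [3].

An infinite barrier confines the gas to the box $(w,L-w)$. Its ground state $\Psi_\infty\ge0$ is simple, with energy $E_\infty$. We define its slopes at the two walls,

$$
a_+=\lim_{\delta\downarrow0}\frac{\phi_\infty(w+\delta)}{\delta},\qquad a_-=\lim_{\delta\downarrow0}\frac{\phi_\infty(L-w-\delta)}{\delta}. \tag{4}
$$

These limits exist in $\mathcal H$ and are positive almost everywhere in the box, for the following reasons.

* In the ring, $\Psi_\infty$ is a finite sum of exponentials in each ordered sector [14]. So $a_\pm$ are nonnegative and piecewise analytic. They are not identically zero, by uniqueness for the Cauchy problem.
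* In a channel, $\Psi_\infty$ lies in the Sobolev space $H^2$ of the box. By the Feynman–Kac formula it exceeds a positive multiple of the free ground state.

The gas enters the result through two numbers,

$$
p=\|a_+\|\,\|a_-\|,\qquad \cos\vartheta=\frac{\langle a_+,a_-\rangle}{p},\qquad 0\le\vartheta<\frac\pi2 . \tag{5}
$$

Thus $\cos\vartheta$ is the value of $g^{(1)}$ between the two walls. In the ring, $p$ is the force on either wall, that is, the pressure.

The barrier enters through one number. Let $v''=\lambda Uv$ with $v=1$ for $x<-w$, and let $C_\lambda$ be the slope of $v$ for $x>w$. Then $C_\lambda\ge\lambda\int dU\to\infty$. For a delta barrier $C_\lambda=\lambda$, and for a square barrier $C_\lambda=\sqrt\lambda\,\sinh(2w\sqrt\lambda)$.

## III. Energy spectrum and mass current at high barrier

We let $\Phi$ be complex, with $|\Phi|\le R$ for an arbitrary fixed $R$. This will allow us to differentiate asymptotic formulas in $\Phi$.

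**Spectrum.** The real part of (2) is $H_\lambda(\mathrm{Re}\,\Phi)-N(\mathrm{Im}\,\Phi)^2/L^2$. So for a suitable constant $\kappa$, the resolvents $(H_\lambda(\Phi)+\kappa)^{-1}$ are holomorphic on a neighborhood of the disc. They are bounded from $L^2$ to $H^1$, uniformly in $\lambda$.

For real $\Phi$ the forms increase with $\lambda$, and they stay bounded exactly on the functions that vanish on the barrier. By monotone convergence [15], the resolvents tend strongly to the hard-wall resolvent, extended by zero. They converge in norm because they are dominated by the compact resolvent at $\lambda=0$. Vitali's theorem extends the norm convergence uniformly to the disc.

In the box the factor $\exp(i\Phi\sum_jx_j/L)$ removes $\Phi$, so $E_\infty$ is a simple isolated eigenvalue for every $\Phi$. For large $\lambda$ there is therefore exactly one eigenvalue $E_\lambda(\Phi)$ near $E_\infty$ [16]. It is holomorphic, and it is the ground-state energy for real $\Phi$. It is even, because transposition reverses $\Phi$.

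We take as eigenfunction $\Psi_\Phi$ the spectral projection of the limiting eigenfunction. It converges in $L^2$ and is bounded in $H^1$. The inequality $\sup_x\|\phi(x)\|^2\le \mathrm{const}\,\|\phi\|_{L^2}\|\phi\|_{H^1}$ then gives

$$
\phi(x)\longrightarrow e^{i\Phi x/L}\,\Gamma_\Phi\,\phi_\infty(x),\qquad \Gamma_\Phi=e^{i\Phi\sum_{j\ge2}x_j/L}, \tag{6}
$$

uniformly in $\Phi$ and in $x\in[0,L]$.

**One particle in the barrier.** Fix a small $\delta>0$, and put $x_\pm=\pm(w+\delta)$ and $J=(x_-,x_+)$. Let $u_\pm$ solve $u''=\lambda Uu$ on $J$, with $u_\pm(x_\pm)=1$ and $u_\pm(x_\mp)=0$. These functions are positive and monotone on $J$. Their Wronskian and the Dirichlet Green function are

$$
W=u_+'u_--u_+u_-'=u_+'(x_-)=-u_-'(x_+),\qquad G(x,y)=\frac{u_+(x_<)\,u_-(x_>)}{W}.
$$

Put $\epsilon=\int_JG(y,y)\,dy$. It bounds the norm of the positive operator $G$. Since $u_+/u_-$ increases, $G(x,y)u_\pm(y)\le u_\pm(x)G(y,y)$. Hence

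$$
\int_JG(x,y)\,u_\pm(y)\,dy\le\epsilon\,u_\pm(x). \tag{7}
$$

As $\lambda\to\infty$ at fixed $\delta$,

$$
\epsilon\to\delta^2/3,\qquad W\delta^2C_\lambda\to1 . \tag{8}
$$

To see this, note that $u_\pm$ and $G(\cdot,y)$ minimize functionals containing $\lambda\int u^2dU$. They converge uniformly to the minimizers that vanish on $[-w,w]$. Each of the two remaining intervals contributes $\delta^2/6$ to $\epsilon$. Moreover $W\to0$, while $u_+'(x_+)$ and $-u_-'(x_-)$ tend to $1/\delta$.

On $J$ we have $v=u_-+v(x_+)u_+$. Comparing slopes at $x_-$ gives $v(x_+)W\to1/\delta$. Comparing them at $x_+$ gives $C_\lambda=v(x_+)u_+'(x_+)-W$. Together these prove the second limit in (8).

**Many particles.** For $x\in J$ put $\chi(x)=e^{-i\Phi x/L}\phi(x)$. The Schrödinger equation becomes, in the weak sense,

$$
-\chi''+\lambda U\chi+M(x)\chi=0 . \tag{9}
$$

Here $M(x)$ acts on $\mathcal H$ and collects all the other terms of $H_\lambda(\Phi)-E_\lambda(\Phi)$. For large $\lambda$ it obeys $\mathrm{Re}\,M(x)\ge-\mu$, with $\mu=E_\infty+1+NR^2/L^2$. We take $\delta$ small and $\lambda$ large enough that $\mu\epsilon<1/2$.

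From now on, $o(1)$ denotes a quantity whose norm vanishes when first $\lambda\to\infty$ (as an upper limit) and then $\delta\to0$, uniformly in $\Phi$ and $x\in J$. The point $x_-$ is the point $L-w-\delta$ of the box. So (4) and (6) give

$$
\chi(x_\pm)=\delta\,[b_\pm+o(1)],\qquad b_+=\Gamma_\Phi a_+,\quad b_-=e^{i\Phi}\Gamma_\Phi a_- . \tag{10}
$$

Inside the barrier $\chi$ can be exponentially small, so we need an estimate with small *relative* error.

**Lemma.** On $J$ we have $\chi=\chi_++\chi_-$, where $\chi_\pm$ solve (9) and

$$
\chi_\pm(x)=\delta\,u_\pm(x)\,[\,b_\pm+o(1)\,]. \tag{11}
$$

*Proof.* Since $\mu\epsilon<1$, the Dirichlet problem for (9) is coercive. By the Lax–Milgram theorem there are unique solutions $\chi_\pm$ with $\chi_\pm(x_\pm)=\chi(x_\pm)$ and $\chi_\pm(x_\mp)=0$, and their sum is $\chi$. We treat $\chi_+$, the other case being identical.

We first bound the norm, by the argument of Kato's inequality [16]. Put $r=\|\chi_+\|$ and $r_\eta=(r^2+\eta^2)^{1/2}$. Test (9) with $f\chi_+/r_\eta$, where $f(x)\ge0$ vanishes at $x_\pm$, and take the real part. Using $|r_\eta'|\le\|\chi_+'\|$ and letting $\eta\to0$, we find

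$$
\int f'r'\,dx+\lambda\int fr\,dU\le\mu\int fr\,dx .
$$

The choice $f=G(x,\cdot)$ gives $r\le r(x_+)u_++\mu Gr$. Iterating with (7),

$$
\|\chi_+(x)\|\le\frac{\|\chi(x_+)\|}{1-\mu\epsilon}\,u_+(x). \tag{12}
$$

Thus $z=\chi_+(x)/(\delta u_+(x))$ satisfies $\|z\|\le\|b_+\|+o(1)$.

We next find the direction of $z$. Let $\xi=\Gamma_\Phi\xi_0$, where $\xi_0(Y)$ is smooth and compactly supported inside the box, away from coincidences of particles. For small $\delta$, neither the barrier nor a contact term acts on $\xi$. Therefore $\|M(y)^\dagger\xi\|\le K$ for $y\in J$, with $K$ independent of $\lambda$, $\delta$ and $\Phi$. Testing (9) with $G(x,\cdot)\xi$ gives

$$
\langle\xi,\chi_+(x)\rangle=u_+(x)\langle\xi,\chi(x_+)\rangle-\int_JG(x,y)\,\langle M(y)^\dagger\xi,\chi_+(y)\rangle\,dy .
$$

By (7) and (12), the integral is at most $2K\epsilon\,\|\chi(x_+)\|\,u_+(x)$ in modulus. Hence $\langle\xi,z-b_+\rangle=o(1)$.

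Functions such as $\xi_0$ approximate $a_+$ in $\mathcal H$, and $z$ is bounded. So $\langle b_+,z-b_+\rangle=o(1)$ as well. Finally,

$$
\|z-b_+\|^2=\|z\|^2-\|b_+\|^2-2\,\mathrm{Re}\,\langle b_+,z-b_+\rangle\le o(1).\qquad\blacksquare
$$

**Mass current.** A tilde will denote the same quantity at $-\Phi$, and we write $(f,g)=\int fg\,dY$. Following the idea of Bardeen's tunneling formula [17], we use the Wronskian

$$
\mathcal I(\tilde\chi,\chi)=(\tilde\chi,\chi')-(\tilde\chi',\chi).
$$

It is independent of $x$. Indeed, pair the equation for $\chi$ with $f\tilde\chi$ and the equation for $\tilde\chi$ with $f\chi$, for a scalar test function $f$. On subtracting, the potential and $M$ terms cancel and $\int f'\mathcal I\,dx=0$ remains. This argument applies around the whole ring, and it applies on $J$ to $\mathcal I(\tilde\chi,\chi_\pm)$.

The Hellmann–Feynman theorem now reads

$$
E_\lambda'(\Phi)\int\Psi_{-\Phi}\Psi_\Phi=i\,\mathcal I(\tilde\chi,\chi), \tag{13}
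$$

and the integral on the left tends to one.

We evaluate $\mathcal I(\tilde\chi,\chi_+)$ by averaging it over $(x_-,x_-+s)$, with $s<\delta$:

$$
\mathcal I(\tilde\chi,\chi_+)=\frac{(\tilde\chi,\chi_+)|_{x_-+s}}{s}-\frac2s\int_{x_-}^{x_-+s}(\tilde\chi',\chi_+)\,dx .
$$

On this interval $u_+=W(x-x_-)$. By (12) and the Cauchy–Schwarz inequality, the last term is $O(s^{1/2})$ at fixed $\lambda$ and $\delta$. Letting $s\to0$ and using (10) and (11),

$$
\mathcal I(\tilde\chi,\chi_+)=W\delta^2\big[(\tilde b_-,b_+)+o(1)\big]=W\delta^2\big[e^{-i\Phi}p\cos\vartheta+o(1)\big].
$$

The same calculation at $x_+$ gives $\mathcal I(\tilde\chi,\chi_-)=-W\delta^2[e^{i\Phi}p\cos\vartheta+o(1)]$. Adding the two and using (8) and (13),

$$
C_\lambda E_\lambda'(\Phi)\longrightarrow2p\cos\vartheta\,\sin\Phi \tag{14}
$$

uniformly on the disc. The left side does not contain $\delta$, so this is an ordinary limit as $\lambda\to\infty$.

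## IV. Decrease of the superfluidity fraction and its relation to coherence

We can now state the main result. The sign $\simeq$ means that the ratio of the two sides tends to one.

**Theorem.** Fix $N$, the interaction and the profile $U$, in either the ring or the channel. As $\lambda\to\infty$,

$$
f_s\simeq\frac{L^2p}{NC_\lambda}\cos\vartheta,\qquad f_L\simeq\frac{L^2p}{NC_\lambda}\,\frac{\sin\vartheta}{\vartheta},\qquad \frac{f_s}{f_L}\to\vartheta\cot\vartheta, \tag{15}
$$

with the continuous extension at $\vartheta=0$. The condensation fraction tends to its hard-wall value. If $w>0$, then $g^{(1)}(-w,w)\to\cos\vartheta$.

*Proof.* The functions in (14) are holomorphic, so the limit may be differentiated at $\Phi=0$. This gives $f_s$.

For $f_L$ we apply the lemma at $\Phi=0$. Because $\langle a_+,a_-\rangle\ge0$, the two terms cannot cancel, and

$$
n(x)=\delta^2\,\|u_+(x)a_++u_-(x)a_-\|^2\,[1+o(1)],\qquad x\in J . \tag{16}
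$$

The variable $t=u_+/u_-$ runs from $0$ to $\infty$, with $dt=W\,dx/u_-^2$. Therefore

$$
\int_J\frac{dx}{n}=\frac{1+o(1)}{W\delta^2}\int_0^\infty\frac{dt}{\|t\,a_++a_-\|^2}=\frac{C_\lambda}{p}\,\frac{\vartheta}{\sin\vartheta}\,[1+o(1)] .
$$

Outside $J$ the density converges uniformly to a positive function, by (6). That part of the integral stays bounded at fixed $\delta$, so it is negligible beside $C_\lambda$. This gives $f_L$.

The limit of $n_0$ follows from the $L^2$ convergence of the ground state.

Finally let $w>0$. We have $u_-(w)=u_+(-w)=W\delta$. Integrating $u_+''=\lambda Uu_+$ twice gives $u_+(w)\ge W\delta\,[1+\lambda\int(w-y)\,dU(y)]$, so $u_-(w)/u_+(w)\to0$. By the lemma, the direction of $\phi(w)$ tends to that of $a_+$. Likewise the direction of $\phi(-w)$ tends to that of $a_-$. $\blacksquare$

The factor $\vartheta\cot\vartheta$ has a simple origin. As a particle crosses the barrier, the state of the others turns from $a_-$ to $a_+$. Only the overlap of these two states carries current, whereas their full norms contribute to the density (16). Leggett's bound counts the incoherent part as if it could flow. The factor lies between $\cos\vartheta$ and $\frac\pi2\cos\vartheta$.

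The theorem also accounts for two features of the numerical results in Ref. [3]. The dependence on $\lambda$ is entirely in $C_\lambda$, so the high-barrier tails of $f_s$ have the same shape for all $N$ and $\gamma$. Also, by (14), the current fraction $L^2E_\lambda'(\Phi)/(2N\Phi)$ divided by $f_s$ tends to $\sin(2\pi\Omega)/(2\pi\Omega)$.

We now evaluate $\vartheta$ in the ring, shifting the box to $(0,\ell)$ with $\ell=L-2w$. The natural orbitals $\psi_k$, with occupations $\mathcal N_k$, are even or odd about the center. Expanding $\phi_\infty$ in them gives

$$
p=\sum_k\mathcal N_k\,\psi_k'(0)^2,\qquad p\,\sin^2\frac\vartheta2=\sum_{\psi_k\ \mathrm{odd}}\mathcal N_k\,\psi_k'(0)^2 . \tag{17}
$$

The condensate orbital is positive and hence even. So $\sin^2(\vartheta/2)$ is a share of the pressure carried entirely by depleted particles.

**Any finite repulsion.** If $N\ge2$ and $0<c<\infty$, then $\vartheta>0$, so the limit of $f_s/f_L$ is strictly below one.

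To prove this, let $\Psi$ be the sum of exponentials that equals $\Psi_\infty$ on $x_1<\dots<x_N$. It solves $-\Delta\Psi=E_\infty\Psi$ everywhere and vanishes at $x_1=0$, so it is odd in $x_1$. Hence $a_-(y_1,\dots)=-\sqrt N\,\partial_N\Psi(y_1,\dots,\ell)$ is odd in $y_1$.

Suppose $\vartheta=0$. Then $a_+=a_-$, and $\partial_1\Psi(0,x_2,\dots)$ is odd in $x_2$. Uniqueness for the Cauchy problem makes $\Psi$ odd in $x_2$. It is then even under $(x_1,x_2)\to(-x_1,-x_2)$.

This map turns the contact condition $(\partial_2-\partial_1)\Psi=c\Psi$ on $x_1=x_2$ into the same condition with $-c$. So $\Psi$ and its normal derivative both vanish on that plane. Then $\Psi\equiv0$, a contradiction.

**Weak repulsion.** Take $\ell=\pi$; in general $c$ is replaced by $c\ell/\pi$. The argument for (12), applied on $(0,\delta)$, bounds $\phi_\infty(x)/x$ uniformly for small complex $c$. By Vitali's theorem, $a_\pm$ are holomorphic in $c$ and can be read from the perturbation series.

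Let $s_m=\sqrt{2/\pi}\,\sin mx$. To first order in $c$, each pair of particles is excited from $s_1s_1$ to $s_ms_l$, for $m,l\ge2$, with amplitude $cF_{ml}$. Here

$$
F_{ml}=-\frac{2\int s_1^2s_ms_l\,dx}{m^2+l^2-2}.
$$

The only nonzero entries are

$$
F_{mm}=-\frac{1}{\pi(m^2-1)},\qquad F_{m,m+2}=F_{m+2,m}=\frac{1}{2\pi(m+1)^2}.
$$

Single excitations merely deform the condensate orbital, symmetrically about the center. They affect neither the depletion at order $c^2$ nor $a_+-a_-$ at order $c$. For even $l$ one finds $2\sum_mmF_{ml}=[(l+1)^{-2}-(l-1)^{-2}]/\pi$. Up to terms of order $c^3$,

$$
1-n_0=(N-1)c^2\sum_{m,l}F_{ml}^2=\frac{(N-1)c^2}{\pi^2}\Big(\frac{\pi^4}{180}+\frac{\pi^2}{12}-\frac{39}{32}\Big),
$$

$$
\vartheta^2=(N-1)c^2\sum_{l\ \mathrm{even}}\Big(2\sum_mmF_{ml}\Big)^2=\frac{(N-1)c^2}{\pi^2}\Big(\frac{\pi^4}{48}-\frac{\pi^2}{8}\Big).
$$

Since $\vartheta\cot\vartheta=1-\vartheta^2/3+O(\vartheta^4)$, we obtain for every $N\ge2$

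$$
\lim_{c\to0}\ \lim_{\lambda\to\infty}\frac{1-f_s/f_L}{1-n_0}=\frac{\pi^4/144-\pi^2/24}{\pi^4/180+\pi^2/12-39/32}\approx1.83 . \tag{18}
$$

For $N=5$ and $\gamma=1$, the expression for $1-n_0$ gives $0.0048$. The largest depletion tabulated for these values in Ref. [3] is $0.0044$.

**Impenetrable bosons.** For $c=\infty$, $\Psi_\infty$ is the modulus of the determinant of the lowest $N$ box orbitals [18]. We expand it along the particle at the wall. The minors are orthonormal, and the coefficient of the $j$th minor in $a_+$ is proportional to $j$. In $a_-$ it has an extra sign $(-1)^{N-j}$. Thus

$$
\cos\vartheta=\frac{\sum_{j=1}^N(-1)^{N-j}j^2}{\sum_{j=1}^Nj^2}=\frac{3}{2N+1}. \tag{19}
$$

The same boundary terms appear in the high-momentum tail of this gas in a box [19]. The limit of $f_s/f_L$ is $0.70$, $0.37$ and $0.19$ for $N=2$, $5$ and $11$, and it behaves as $3\pi/(4N)$ for large $N$. Leggett's bound can therefore fail by an arbitrarily large factor, even when the suppression of the flow is caused by a deep dip in the density.

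## V. Conclusions

We have derived the high-barrier superfluidity fraction from the many-body Schrödinger equation, for any particle number and coupling. It equals Leggett's bound times $\vartheta\cot\vartheta$, a function of the coherence across the barrier alone. The barrier profile drops out of this ratio.

This makes the independence observed in Ref. [3] precise. The barrier sends $f_s$ to zero as $1/C_\lambda$, while $n_0$ tends to a nonzero limit. The two are nevertheless related, because depletion lowers $f_s$ below the value suggested by the density. Equation (17) expresses this at any coupling, and Eq. (18) turns it into a proportionality at weak coupling.

The theorem concerns zero temperature and the limit $\lambda\to\infty$ at fixed $N$. It gives no rate of convergence, and it does not show that $f_s$ is monotonic at intermediate heights. Luttinger-liquid theory [13, 20], with parameter $K$, suggests $\cos\vartheta\propto N^{-1/K}$ for large $N$. It also predicts that a fixed barrier becomes transparent as $N\to\infty$ at finite repulsion. We have not proved either prediction.
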